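\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Limit Laws for Irreducible Characters of Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The value of an irreducible character at a random element of a compact connected Lie group is studied for arbitrary highest weight. Its distance from the normal law is bounded below by an absolute constant, unless the representation is the defining representation of a classical group. The main step is a sharp $L^1$ bound for characters of classical groups, which also determines their limit laws in large rank. For the trace on the orthogonal, symplectic and unitary groups, the error in the normal approximation is found asymptotically.
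\end{abstract}

\maketitle

\section{Introduction}

Diaconis and Shahshahani \cite{DS} proved that the traces of powers of a random unitary, orthogonal or symplectic matrix are asymptotically independent and normal. Stein \cite{St} and Johansson \cite{J} showed that the convergence is very fast. Fulman \cite{F} considered an arbitrary non-trivial irreducible character $\chi$ of a compact Lie group. For Haar distributed $g$, put $W=\chi(g)$ if $\chi$ is real valued and $W=\sqrt2\re\chi(g)$ if it is not, so that $\ee W=0$ and $\ee W^2=1$. His main theorems bound the Kolmogorov distance $d_K(W)$ from $W$ to a standard normal variable $Z$ in terms of character ratios and a tensor square. For defining representations the bound is $O(1/n)$. He left open the problem of proving limit theorems, with error terms, for the other irreducible characters.

Much more is now known about defining representations. Fulman \cite{F2} and D\"obler and Stolz \cite{DoS} extended Stein's method to traces of powers, and \cite{JL}, \cite{CJ} give multivariate total variation bounds. Courteaut, Johansson and Lambert \cite{CJL} bound the total variation distance $d_{TV}$ for the trace by $O((\log n)^{1/4}/\sqrt{(2n)!})$ on the symplectic group and on each component of the orthogonal group, where $n$ counts the non-trivial pairs of eigenvalues. They also find $L^2$ asymptotics, but their upper and lower bounds in total variation do not match. Irfan \cite{I} closed the corresponding gap for the complex trace on $U(n)$.

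Among large representations, exterior powers have received the most attention. Answering a question from \cite{DG}, Najnudel, Paquette and Simm \cite{NPS} showed that the character of $\wedge^k\cc^n$ has typical size $(\log k)^{-1/4}$ for $k\le n/2$. This is an analog of a theorem of Harper \cite{H} on random multiplicative functions; see also \cite{SZ}, \cite{VX}. We know of no earlier result of this kind for general highest weights.

This paper proves three results.

\begin{itemize}
\item For every irreducible character of a classical group with highest weight $(\lambda_1,\dots,\lambda_n)$,
\[ \ee|\chi(g)|\le C\,(\log\min(n,\ell))^{-1/4}, \]
where the level $\ell$ is essentially $\sum|\lambda_i|$ (Theorem \ref{L1}). The order is best possible. Consequently every limit law in large rank is either $0$ or a polynomial in independent normal variables (Corollary \ref{laws}).

\item For every compact connected Lie group and every non-trivial irreducible representation, $d_K(W)$ exceeds a positive absolute constant unless the image is $SO(N)$, $USp(N)$, $SU(N)$ or $U(N)$ acting on $\cc^N$ (Theorem \ref{gap}). Connectedness cannot be dropped.

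\item For the trace, $d_K(W)$ is asymptotic to
\[ \frac{e}{(2\pi^3N^3)^{1/4}\sqrt{N!}},\qquad \frac{e^4\,2^N}{\pi\,(N+3)!},\qquad \frac{e^2}{2\pi\,(n+2)!} \]
on $SO(N)$, $O(N)$ and $U(n)$ respectively. The first formula holds on $USp(2n)$ with $N=2n+2$. We obtain $d_{TV}(W)$ as well (Theorems \ref{SO}--\ref{U}).
\end{itemize}

So for real characters of connected groups, the distance bounded in \cite{F} is now known in every case up to an absolute constant factor. The constant in Theorem \ref{gap} comes from a compactness argument and is not explicit. We do not find the exact rate for $SU(N)$, and we do not treat symmetric spaces.

The paper is arranged as follows. Section \ref{gauss} collects tools and proves an estimate for Gaussian measure. Section \ref{classical} applies it to characters of the classical groups, and Section \ref{general} passes to all connected groups. Section \ref{defining} computes the error terms for the trace. Throughout, $c$ and $C$ are positive absolute constants which may change from line to line.

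\section{Tools for Gaussian Approximation} \label{gauss}

The Hellinger affinity of two probability measures is $\Aff(\mu,\nu)=\int\sqrt{d\mu\,d\nu}$. It does not decrease when one Markov kernel is applied to both measures. By the Cauchy--Schwarz inequality, for every event $E$,
\begin{equation}\label{aff}
\begin{gathered}
\Aff(\mu,\nu)\le\mu(E^c)^{1/2}+\nu(E)^{1/2},\\
|\Aff(\mu,\nu)-\Aff(\mu',\nu)|\le\|\mu-\mu'\|_1^{1/2}.
\end{gathered}
\end{equation}
We use three known results. The first was proved by Stein's method.

\begin{theorem}[\cite{DoS}]\label{ds}
Let $g$ be Haar distributed in $U(n)$, $SO(2n)$, $SO(2n+1)$ or $USp(2n)$, and let $K\le n/4$. After centering, $(\Tr(g^j)/\sqrt j)_{j\le K}$ is within Wasserstein distance $CK^{7/2}/n$ of a vector of independent standard normal variables (complex for $U(n)$, real otherwise).
\end{theorem}

\begin{theorem}[\cite{K}]\label{kahane}
Let $(X_i)$ and $(X_i')$ be centered Gaussian vectors with $\ee X_iX_j\le\ee X_i'X_j'$ for all $i,j$. If $p_i\ge0$ and $F$ is bounded and convex on $[0,\infty)$, then
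\[ \ee F\Big(\sum p_ie^{X_i-\ee X_i^2/2}\Big)\le\ee F\Big(\sum p_ie^{X_i'-\ee (X_i')^2/2}\Big). \]
\end{theorem}

\begin{theorem}[{\cite[Probability Result 1]{H}}]\label{ballot}
If $(B_l)$ is a random walk with independent $N(0,2)$ steps and $u\ge1$, then $\pp(B_l\le u+2\log l \text{ for } 1\le l\le T)\le CuT^{-1/2}$.
\end{theorem}

Two cases will be treated together. In the \emph{unitary case}, $\mathcal X=\rr/2\pi\zz$ and $\beta=2$. In the \emph{real case}, $\mathcal X=[0,\pi]$ and $\beta=1$. Lebesgue measure on $\mathcal X$ is normalized to have mass $1$. Fix a large integer $K$, put $T=\lfloor\log K\rfloor$, and define $v(\theta)\in\rr^{\beta K}$ in the two cases by
\[ v(\theta)=\big(\sqrt{2/j}\,(\cos j\theta,\sin j\theta)\big)_{j\le K},\qquad v(\theta)=\big(2\cos (j\theta)/\sqrt j\big)_{j\le K}. \]
For a function $f$ and a finite set $\xi\subset\mathcal X$, write $f(\xi)=\sum_{\theta\in\xi}f(\theta)$. Let $\gamma$ be the standard Gaussian measure on $\rr^{\beta K}$.

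The next lemma says that adding a few independent random points can be detected, whatever they are added to. Its proof uses the barrier method of critical multiplicative chaos, as in \cite{H}. The uniformity in $X$ is in the spirit of Christensen's Haar null sets \cite{Ch}.

\begin{lemma}\label{shift}
Let $1\le q\le T^{1/10}$. Let $\xi$ be a random $q$-element subset of $\mathcal X$ with $\pp(\xi\subset\Omega)\le8|\Omega|^{\min(q,2)}$ for all measurable $\Omega$. Let $X$ be any random vector which has a density and is independent of $\xi$. Then the affinity of $\gamma$ and the law of $X\pm v(\xi)$ is at most $CT^{-1/4}$.
\end{lemma}

\begin{proof}
By symmetry we may take the plus sign. For $1\le l\le T$, obtain $v_l$ from $v$ by setting the coordinates with $j>e^l$ to zero, and put $\Gamma_l(\theta,\theta')=\langle v_l(\theta),v_l(\theta')\rangle$. This equals $2\sum_{j\le e^l}j^{-1}\cos j(\theta-\theta')$, with the same sum in $\theta+\theta'$ added in the real case. Since $\sum_{j\le k}j^{-1}\cos jx=\log\min(k,1/|x|)+O(1)$ for $|x|\le\pi$,
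\begin{equation}\label{cov}
\begin{gathered}
-C\le\Gamma_l(\theta,\theta')\le4\log\frac C{|\theta-\theta'|},\\
2l-C\le\Gamma_l(\theta,\theta)\le2l+2\log\frac C{|\sin\theta|}.
\end{gathered}
\end{equation}
Let $\bar v_l(\theta)$ be the average of $v_l$ over the ball of radius $e^{-l}$ about $\theta$ in $\mathcal X$. As $\Gamma_l$ has Lipschitz constant $Ce^l$, both $\langle\bar v_l(\theta),v(\theta')\rangle$ and $\langle\bar v_l(\theta),\bar v_{l'}(\theta')\rangle$, for $l'\ge l$, equal $\Gamma_l(\theta,\theta')+O(1)$. Define
\[ M(y)=\sum_{l\le T}l^{-2}\int_{\mathcal X}e^{\langle y,v_l(x)\rangle-\Gamma_l(x,x)/2}\,dx,\qquad Q(y,\theta)=\sum_{l\le T}l^{-2}e^{\langle y,\bar v_l(\theta)\rangle}. \]
Then $\ee_\gamma M\le2$. The sets $E_1=\{M\le e\}$ and $E_a=\{e^{a-1}<M\le e^a\}$, $a=2,3,\dots$, partition $\rr^{\beta K}$, and $\gamma(E_a)\le Ce^{-a}$.

\emph{Step 1.} Let $\xi_0,\xi_1$ be $q$-element sets, let $\theta\in\xi_1$, and put $y'=y-v(\xi_0)+v(\xi_1)$. Restrict the $l$th integral in $M(y')$ to the ball of radius $e^{-l}$ about $\theta$. By Jensen's inequality it is at least $ce^{-l}\exp(\langle y',\bar v_l(\theta)\rangle-\Gamma_l(\theta,\theta)/2)$. By \eqref{cov},
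\[ \langle y',\bar v_l(\theta)\rangle\ge\langle y,\bar v_l(\theta)\rangle+\Gamma_l(\theta,\theta)-Cq\log\frac C{\dist(\theta,\xi_0)}. \]
Since $e^{\Gamma_l(\theta,\theta)/2}\ge ce^l$, summing over $l$ gives
\begin{equation}\label{move}
\log Q(y,\theta)\le\log M(y')+Cq\log\frac C{\dist(\theta,\xi_0)}.
\end{equation}

\emph{Step 2.} For $b\ge1$ let $\Omega_b(y)=\{\theta:Q(y,\theta)\le e^b\}$. We claim that
\begin{equation}\label{two}
\gamma\{y:\theta,\theta'\in\Omega_b(y)\}\le\frac{C(b+\sigma^2)^2}T,\qquad \sigma^2=4\log\frac C{|\theta-\theta'|\,|\sin\theta\sin\theta'|}.
\end{equation}
Let $B,B'$ be independent walks as in Theorem \ref{ballot}, and let $\zeta$ be an independent $N(0,\sigma^2)$ variable. By \eqref{cov}, the variables $\langle y,\bar v_l(\theta)\rangle$ and $\langle y,\bar v_l(\theta')\rangle$ have variances at least $2l-C$, and their covariances are at most those of the variables $B_l+\zeta$ and $B_l'+\zeta$. So by Theorem \ref{kahane} the left side of \eqref{two} is at most
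\[ e^2\,\ee_\gamma e^{-e^{-b}(Q(y,\theta)+Q(y,\theta'))}\le e^2\,\ee\exp\Big(-e^{-u}\sum_ll^{-2}(e^{B_l}+e^{B'_l})\Big), \]
where $u=b-\zeta+\sigma^2/2+C$. Put $R=\max_{l\le T}(B_l-2\log l)$, and let $\mathcal E$ be an independent exponential variable. For fixed $u$, Theorem \ref{ballot} gives
\[ \ee\exp(-e^{R-u})=\pp(R\le u+\log\mathcal E)\le C(1+|u|)T^{-1/2}. \]
Squaring and averaging over $\zeta$ proves \eqref{two}.

\emph{Step 3.} Suppose that $y-v(\xi_0)+v(\xi_1)\in E_a$. By \eqref{move}, a point $\theta\in\xi_1$ with $\pi e^{-j-1}<\dist(\theta,\xi_0)\le\pi e^{-j}$ lies in $\Omega_{b_j}(y)$, where $b_j=a+Cq(j+1)$. Hence $\xi_1$ is contained in a set which depends only on $a,y,\xi_0$ and has measure at most
\[ w_a(y)=q\sum_{j\ge0}\Big(\iint_{|\theta-\theta'|\le2\pi e^{-j}}1\{\theta,\theta'\in\Omega_{b_j}(y)\}\,d\theta\,d\theta'\Big)^{1/2}. \]
This bound is positive and does not depend on $\xi_0$. By \eqref{two},
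\[ \|w_a\|_{L^2(\gamma)}\le Cq\sum_{j\ge0}e^{-j/2}b_jT^{-1/2}\le Cq(a+q)T^{-1/2}. \]

\emph{Step 4.} Put $\tilde w_a=8w_a^{\min(q,2)}$. For any $x$ and $\xi_0$, Step 3 with $y=x+v(\xi_0)$ shows that $\pp(x+v(\xi)\in E_a)\le\tilde w_a(x+v(\xi_0))$. Therefore $\ee[(1_{E_a}/\tilde w_a)(x+v(\xi))]\le1$ for every $x$. If $\nu$ is the law of $X+v(\xi)$, it follows that $\int_{E_a}d\nu/\tilde w_a\le1$. By the Cauchy--Schwarz inequality,
\[ \Big(\int_{E_a}\sqrt{d\gamma\,d\nu}\Big)^2\le\min\Big(\gamma(E_a),\int_{E_a}\tilde w_a\,d\gamma\Big). \]
If $q=1$, the last integral is at most $8\gamma(E_a)^{1/2}\|w_a\|_2\le Cae^{-a/2}T^{-1/2}$, and summing square roots over $a$ gives $CT^{-1/4}$. If $q\ge2$, the affinity is at most
\[ C\sum_a\min\big(e^{-a/2},q(a+q)T^{-1/2}\big)\le CT^{-3/10}\log T. \qedhere \]
\end{proof}

\section{Classical groups} \label{classical}

In this section $G$ is $SU(n)$ (the unitary case) or one of $Spin(2n)$, $Spin(2n+1)$, $USp(2n)$ (the real case). Let $\chi$ be irreducible with highest weight $\lambda=(\lambda_1,\dots,\lambda_n)$. Its \emph{level} $\ell$ is $\min_{k\in\zz}\sum|\lambda_i-k|$ in the unitary case and $\sum|\lambda_i|$ in the real case. The law of $|\chi(g)|$ is the same on $SU(n)$ as on $U(n)$, so in bounding it we use $U(n)$.

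\subsection{Characters and determinantal processes}

We use orthonormal bases $(e_s)_{s\in\Lambda}$ of $L^2(\mathcal X)$. In the unitary case $e_s=e^{is\theta}$ and $\Lambda=\zz$. In the real case there are four bases: $e_s$ is $\cos s\theta$ or $\sin s\theta$, normalized, and $\Lambda$ is the set of non-negative integers or of positive half-odd integers, with $\sin0$ omitted.

For finite $S\subset\Lambda$, let $P_S$ be the law of the $|S|$-point set $\xi$ with density $|\det(e_s(\theta_j))|^2/|S|!$. Let $\Pi_S$ be the projection onto the span of the $e_s$ with $s\in S$, and let $\Pi_S(x,y)$ be its kernel. For real $f$ one has the standard formulas
\begin{gather}
\ee_Se^{if(\xi)}=\det(\Pi_Se^{if}\Pi_S),\label{cf}\\
\Var_Sf(\xi)=\tfrac12\|[f,\Pi_S]\|_{HS}^2=\sum_{s\in S,\,s'\notin S}|\langle fe_s,e_{s'}\rangle|^2.\label{var}
\end{gather}
The $k$-point correlation functions are at most $(2|S|)^k$. Counting points and pairs of points in $\Omega$ shows that $P_S$ satisfies the hypothesis on $\xi$ in Lemma \ref{shift}, with $q=|S|$.

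By Weyl's integration formula, the law $H$ of the eigenangles under Haar measure is $P_{I_0}$, where $I_0=\{\iota_1>\dots>\iota_n\}$. Here $I_0=\{0,\dots,n-1\}$ for $U(n)$. In the real case $I_0$ consists of the $n$ smallest indices of the \emph{Haar basis}: integer cosines for $SO(2n)$, half-integer sines for $SO(2n+1)$, and integer sines for $USp(2n)$. Weyl's character formula gives
\[ \ee|\chi(g)|=\Aff(H,P_S),\qquad S=\{\lambda_i+\iota_i\}. \]
For spin representations, $S$ belongs to a basis other than the Haar basis. The one exception to this formula is $Spin(2n)$ with $\lambda_n\ne0$. There the numerator is the sum of a cosine determinant and a sine determinant, and $\ee|\chi(g)|$ is at most the sum of the two corresponding affinities, with $S=\{|\lambda_i+\iota_i|\}$.

\subsection{Three estimates for the affinity}

Assume that $L=\min(n,\ell)$ is large, and take $K=\lfloor L^{1/20}\rfloor$. Put $Y=v(\xi)-\ee_Hv(\xi)$. By Theorem \ref{ds}, under $H$ the law of $Y$ is within Wasserstein distance $CK^{-16}$ of $\gamma$.

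Let $I$ be a set of $n$ consecutive elements of $\Lambda$. In the real case take the $n$ smallest elements, and in the unitary case choose $I$ to minimize $|S\setminus I|$. Put $d=|S\setminus I|=|I\setminus S|$.

\begin{lemma}\label{many}
If $d>T^{1/10}$, then $\Aff(H,P_S)\le C/T$.
\end{lemma}

\begin{proof}
Put $h=\lfloor T^{1/30}\rfloor$. Let $\Lambda'=\Lambda$ in the unitary case and $\Lambda'=\Lambda\cap(h,\infty)$ in the real case. Let $V_k$ be the number of $s\in\Lambda'$ such that exactly one of $s,s+k$ lies in $S$. Call $k\in[1,h]$ \emph{good} if $V_k\ge2\beta k$.

We first show that at least $\lfloor h/2\rfloor$ values of $k$ are good. Since $V_1\le V_k+V_{k+1}$, this holds if $V_1\ge8h$. Otherwise $\Lambda'$ splits into at most $8h$ maximal runs, each lying inside or outside $S$. Call a run long if it has at least $h$ elements. If successive long runs switch between inside and outside at least $2\beta$ times, then each residue class modulo $k$ contributes at least $2\beta$ to $V_k$, and every $k$ is good.

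Suppose there are fewer switches. The infinite runs lie outside $S$, so there are $0$ or $2$ switches in the unitary case and $0$ or $1$ in the real case. Then $S$ differs in at most $8h^2+h+1$ elements from an interval, which is an initial segment in the real case. This gives $d\le Ch^2$, contrary to hypothesis.

Let $Y'\in\rr^m$ consist of the coordinates of $Y$ with good index, so that $m\asymp h$. For $t$ supported on these coordinates put $f=\langle t,v\rangle$. Its Fourier coefficients satisfy $\sum_{k>0}\beta k|\hat f(k)|^2=|t|^2$, and $\langle fe_s,e_{s'}\rangle=\hat f(s'-s)$ for $s,s'\in\Lambda'$. So \eqref{var} gives
\[ \Var_Sf(\xi)\ge\sum_{k>0}V_k|\hat f(k)|^2\ge2|t|^2. \]
For the contraction $A=\Pi_Se^{if}\Pi_S$ on the range of $\Pi_S$, we have
\[ \log|\det A|^2\le-\Tr(1-A^*A)=-\tfrac12\iint|e^{if(x)}-e^{if(y)}|^2\,|\Pi_S(x,y)|^2\,dx\,dy. \]
If $\|f\|_\infty\le\frac12$, the right side is at most $-\frac{11}{12}\Var_Sf(\xi)$. In that case $|\ee_Se^{i\langle t,Y'\rangle}|\le e^{-11|t|^2/12}$.

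Now let $t$ have independent $N(0,\epsilon)$ coordinates, with $\epsilon=h^{-2/3}$. Each $f(\theta)$ has variance at most $C\epsilon\log h$. By Bernstein's inequality, $\|f\|_\infty$ is at most twice the maximum of $|f|$ on a grid of $Ch$ points. Hence $\pp(\|f\|_\infty>\frac12)\le e^{-\sqrt h}$. Averaging over $t$,
\[ \ee_Se^{-\epsilon|Y'|^2/2}\le(1+11\epsilon/6)^{-m/2}+e^{-\sqrt h}\le2e^{-0.9\epsilon m}. \]
Thus $P_S(|Y'|^2\le1.5m)\le2e^{-0.15\epsilon m}$. On the other hand, $H(|Y'|^2>1.5m)\le e^{-cm}+CK^{-16}$. The lemma follows from \eqref{aff}.
\end{proof}

\begin{lemma}\label{spin}
If $d\le T^{1/10}$ and $S$ belongs to a basis other than the Haar basis, then $\Aff(H,P_S)\le CT^{-1/2}$.
\end{lemma}

\begin{proof}
We are in the real case. For $j\ge1$, the mean of $\sum_{\theta\in\xi}2\cos j\theta$ under $P_S$ is $\pm1\{j/2\in S\}$, with the plus sign for cosine bases and the minus sign for sine bases. Let $f(\theta)=\pm\sum2\cos(j\theta)/j$, where the sum is over $j\in2I_0\cap[1,K]$ and the sign is that of the Haar basis. Then $\ee_Hf(\xi)\ge T/2-C$. The basis of $S$ has the other sign or the other parity, so $\ee_Sf(\xi)\le0$.

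By \eqref{var}, under both $H$ and $P_I$ the variance of $f(\xi)$ is $\sum_{k>0}k|\hat f(k)|^2\le CT$. Since $\|f\|_2\le C$ and $|e_s|\le\sqrt2$,
\[ \|[f,\Pi_S-\Pi_I]\|_{HS}\le2\sum_{s\in S\triangle I}\|fe_s\|_2\le Cd. \]
Hence $\Var_Sf(\xi)\le CT$. Apply Chebyshev's inequality and \eqref{aff} to the event $f(\xi)>T/4$.
\end{proof}

\begin{lemma}\label{few}
If $d\le T^{1/10}$ and $S$ belongs to the Haar basis, then $\Aff(H,P_S)\le CT^{-1/4}$.
\end{lemma}

\begin{proof}
Put $r=K^5$. Suppose that every point of $S\setminus I$ is within $dr$ of $I$, and every point of $I\setminus S$ is within $dr$ of $\Lambda\setminus I$. Then at most $2dr$ of the $\lambda_i$ differ from a common value (zero in the real case), each by at most $2dr$. This gives $\ell\le4(dr)^2<K^{20}$, which is false.

So some point of $S\setminus I$ or of $I\setminus S$ violates this condition. Let $S''$ consist of the points of that same set which can be reached from it, within the set, by steps of length less than $r$. Then $1\le|S''|\le d$, and one of the following holds:
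\begin{itemize}
\item[$(+)$] $S''\subset S$, and $S''$ is at distance at least $r$ from $S'=S\setminus S''$.
\item[$(-)$] $S''\cap S=\emptyset$, and $S''$ is at distance at least $r$ from $\Lambda\setminus S'$, where $S'=S\cup S''$.
\end{itemize}

For $t\in\rr^{\beta K}$ put $u=e^{i\langle t,v\rangle}$. On the strip $|\operatorname{Im}\theta|\le1/K$ we have $|u|\le e^{C\sqrt K|t|}$. So $u$ is uniformly within
\[ \delta(t)=CK\exp(C\sqrt K|t|-K^4) \]
of its Fourier truncation to degree less than $r$. It follows that the projections of $ue_s$ and $\bar ue_s$ onto the span of the $e_{s'}$ with $|s'-s|\ge r$ have norm at most $\delta(t)$. We claim that
\begin{equation}\label{split}
\big|\ee_Se^{i\langle t,v(\xi)\rangle}-\ee_{S'}e^{i\langle t,v(\xi)\rangle}\,\ee_{S''}e^{\pm i\langle t,v(\xi)\rangle}\big|\le d\,\delta(t),
\end{equation}
with the sign of the case at hand.

We use \eqref{cf} and Hadamard's inequality: if all columns of a matrix have norm at most $1$, changing one column by a vector of norm $\delta$ changes the determinant by at most $\delta$. In case $(+)$, set to zero the entries of $\Pi_Su\Pi_S$ with row in $S'$ and column in $S''$. The matrix becomes block triangular, and \eqref{split} follows.

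In case $(-)$ we imitate the proof of Jacobi's identity for complementary minors. On the range of $\Pi_{S'}$ let $A=\Pi_{S'}u\Pi_{S'}$. Define $B$ by $Be_s=e_s$ for $s\in S$ and $Be_s=\Pi_{S'}\bar ue_s$ for $s\in S''$. Then $\det B=\det(\Pi_{S''}\bar u\Pi_{S''})$. For $s\in S''$, the column $ABe_s=e_s-\Pi_{S'}u(1-\Pi_{S'})\bar ue_s$ is within $\delta(t)$ of $e_s$. Replacing these columns by $e_s$ turns $\det(AB)$ into $\det(\Pi_Su\Pi_S)$. This proves \eqref{split}.

Let $\zeta$ have independent $N(0,K^{-2})$ coordinates. Let $p_H$ and $p_S$ be the densities of $Y+\zeta$ under $H$ and $P_S$, so that $\Aff(H,P_S)\le\Aff(p_H,p_S)$. Shifting $\zeta$ by $x$ changes its density by at most $K|x|$ in $L^1$, and adding $\zeta$ changes $\gamma$ by at most $C/K$ in $L^1$. So the Wasserstein bound gives $\|p_H-\gamma\|_1\le C/K$.

Let $p$ be the density of $v(\xi')\pm v(\xi'')-\ee_Hv(\xi)+\zeta$, where $\xi'$, $\xi''$, $\zeta$ are independent and $\xi'$, $\xi''$ have laws $P_{S'}$, $P_{S''}$. By Fourier inversion and \eqref{split},
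\[ \|p_S-p\|_\infty\le d\int\delta(t)e^{-|t|^2/2K^2}\,dt\le e^{CK^3-K^4}. \]
The square root of the density of $\gamma$ has integral at most $C^K$. Therefore, using \eqref{aff},
\[ \Aff(H,P_S)\le\Aff(\gamma,p)+CK^{-1/2}+C^Ke^{(CK^3-K^4)/2}. \]
Lemma \ref{shift}, applied to $\xi''$, bounds the first term by $CT^{-1/4}$.
\end{proof}

\subsection{Limit theorems}

The three lemmas cover all cases, and $T\asymp\log L$. For bounded $L$ one has the trivial bound $\ee|\chi(g)|\le1$. This proves the following theorem.

\begin{theorem}\label{L1}
Let $\chi$ be an irreducible character of $U(n)$, $SU(n)$, $Spin(2n)$, $Spin(2n+1)$ or $USp(2n)$ of level $\ell$, where $n,\ell\ge2$. Then
\[ \ee|\chi(g)|\le C\,(\log\min(n,\ell))^{-1/4}. \]
\end{theorem}

{\it Remark:} The representation $\wedge^k\cc^n$, with $2\le k\le n/2$, has level $k$. It is shown in \cite{NPS} that the variables $(\log k)^{-1/4}/|\chi(g)|$ form a tight family for these representations. So the order in Theorem \ref{L1} is attained.

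\begin{cor}\label{laws}
Let $G_n$ run through one of the families $SU(n)$, $Spin(2n)$, $Spin(2n+1)$, $USp(2n)$, with $n\to\infty$. Let $\chi_n$ be an irreducible character of $G_n$ of level $\ell_n$.
\begin{enumerate}
\item If $\ell_n\to\infty$, then $\chi_n(g)\to0$ in $L^1$.
\item If $\ell_n$ is bounded, then along a subsequence $\chi_n(g)$ converges, in distribution and with all moments, to a polynomial $F$ in finitely many independent normal variables, with $\ee|F|^2=1$.
\end{enumerate}
\end{cor}

\begin{proof}
The first part follows from Theorem \ref{L1}. For the second, normalize $\lambda$ in the unitary case so that $\ell_n=\sum|\lambda_i|$, and pass to a subsequence on which the non-zero parts of $\lambda$ are constant. For large $n$, $\chi_n$ is then a fixed polynomial in the $\Tr(g^j)$, $j\le\ell_n$, and their conjugates \cite{KT}, \cite{Ko}. Each joint moment of these traces eventually equals that of independent normal variables (\cite{DS}; see also \cite[Section 2]{DoS}). This includes $SU(n)$, where moments of total degree less than $n$ agree with those of $U(n)$.
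\end{proof}

\section{Compact connected groups} \label{general}

Let $W$ be as in the introduction. After passing to a finite cover and discarding simple factors which act trivially, we may write $G=G_0\times G_1\times\dots\times G_r$ and $\chi=\chi_0\chi_1\cdots\chi_r$. Here $G_0$ is a torus, and the other factors are simple and simply connected. The variables $\chi_a(g)$ are independent, with $\ee|\chi_a|^2=1$.

If $\chi$ is not real, then $W^2=|\chi|^2+(\chi^2+\bar\chi^2)/2$. The integral of a character is non-negative, so in both the real and the complex case
\begin{equation}\label{pos}
\ee(W^2\psi)\ge\ee(|\chi|^2\psi)\qquad\text{for every character }\psi.
\end{equation}

The first part of the next lemma is well known; see \cite{GST}.

\begin{lemma}\label{test}
Fix a compact, simple, simply connected group and a simple root $\alpha$, with fundamental weight $\omega$. Put $\psi_k=|\chi_{k\omega}|^2$.
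\begin{enumerate}
\item $\sup_k\|\psi_k\|_{p'}<\infty$ for some $p'>1$.
\item If $\langle\lambda,\alpha^\vee\rangle\ge k$, then $\ee(|\chi_\lambda|^2\psi_k)\ge k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the Weyl denominator. By Weyl's formulas, $\ee\psi_k^{p'}$ is at most a constant, independent of $k$, times the integral of $|\Delta|^{2-2p'}$ over the maximal torus. This is finite for $p'$ near $1$.

For the second part, apply the Clebsch--Gordan rule to the $\mathfrak{sl}_2(\alpha)$-modules generated by the highest weight vectors of $V_\lambda$ and $V_{k\omega}$. It gives vectors of weight $\lambda+k\omega-j\alpha$, for $0\le j\le k$, which are killed by the raising operator of $\alpha$. The other simple raising operators kill both modules. So $V_\lambda\otimes V_{k\omega}$ has at least $k+1$ irreducible constituents.
\end{proof}

Now consider a sequence of pairs $(G,\chi)$ along which $W$ converges in distribution to $Z$; we suppress the index. Since $\ee W^2=\ee Z^2$, the variables $W^2$ are uniformly integrable.

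\begin{lemma}\label{moments}
Choose a simple factor $G_1$ from each term of such a sequence. Along some subsequence, every moment of $|\chi_1|$ is bounded.
\end{lemma}

\begin{proof}
We have $\sqrt2\,\ee|\chi_1|\ge\ee|W|\to\sqrt{2/\pi}$. If the rank of $G_1$ tends to infinity along a subsequence, then $G_1$ is eventually classical, and Theorem \ref{L1} shows that the level of $\chi_1$ is bounded. Corollary \ref{laws} then gives the result.

Otherwise we may assume that $G_1$ is fixed. If the highest weight $\lambda$ of $\chi_1$ is bounded, we are done. If not, we may assume that $\langle\lambda,\alpha^\vee\rangle\to\infty$ for some simple root $\alpha$. Fix $k$ and $R$, and let $p$ be the exponent conjugate to $p'$. By \eqref{pos} and Lemma \ref{test}, eventually
\[ k+1\le\ee(W^2\psi_k)\le\|\min(W^2,R)\|_p\,\|\psi_k\|_{p'}+\|\psi_k\|_\infty\,\ee(W^2-R)_+. \]
Pass to the limit along the sequence, and then let $R\to\infty$. This gives $k+1\le\|Z^2\|_p\|\psi_k\|_{p'}$, which is false for large $k$.
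\end{proof}

\begin{theorem}\label{gap}
There is an absolute constant $c>0$ with the following property. Let $\tau:G\to U(N)$ be a non-trivial irreducible representation of a compact connected Lie group, with character $\chi$. Let $W=\chi(g)$ if $\chi$ is real valued and $W=\sqrt2\re\chi(g)$ otherwise. Then $d_K(W)\ge c$, unless $\tau(G)$ is conjugate to $SO(N)$, $USp(N)$, $SU(N)$ or $U(N)$.
\end{theorem}

\begin{proof}
If not, there is a sequence of representations outside this list along which $W$ converges in distribution to $Z$. Eventually $r\ge1$, since $r=0$ forces $|W|\le\sqrt2$.

Suppose that $r\ge2$ along a subsequence. By Lemma \ref{moments} we may assume that every moment of $\psi=|\chi_1\chi_2|^2$ is bounded. The symmetric and exterior squares of a non-trivial representation of $G_a$ are both non-zero, so $\ee|\chi_a|^4\ge2$ and $\ee\psi^2\ge4$. Also $\ee(W^2\mid g_1,g_2)\le2\psi$. By \eqref{pos}, for all $R$ and $R'$,
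\[ \ee\psi^2\le\ee(W^2\psi)\le\|\min(W^2,R')\|_2\,\|\psi\|_2+R\,\ee(W^2-R')_++2\,\ee(\psi^2;\psi>R). \]
Pass to the limit along the sequence, then let $R'\to\infty$, and then let $R\to\infty$. This gives $\limsup\|\psi\|_2\le\|Z^2\|_2=\sqrt3$, a contradiction.

So $r=1$ eventually. By Lemma \ref{moments}, $\ee W^4\to3$ along a subsequence. We finish with Larsen's fourth moment argument \cite{La}. Write $V=\cc^N$, and recall that $\ee|\chi|^4$ is an integer.

If $\chi$ is real, then eventually $\ee\chi^4=3$, so $V\otimes V$ has three irreducible constituents. Write $V\otimes V=\cc\oplus\mathfrak a\oplus\mathfrak b$, where $\mathfrak a$ is the Lie algebra of the invariant bilinear form. Unless $\tau(G)=USp(2)$, all three summands are non-zero, and so $\mathfrak a$ is irreducible. It contains the complexified Lie algebra of $\tau(G)$ as a subrepresentation. Hence $\tau(G)$ is $SO(N)$ or $USp(N)$.

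If $\chi$ is not real, expanding $(\chi+\bar\chi)^4$ gives $\ee W^4\ge\frac32\ee|\chi|^4$, so eventually $\ee|\chi|^4=2$. Then $\mathfrak{sl}(V)$ is irreducible, and in the same way $\tau(G)\supset SU(N)$. Both cases contradict the choice of the sequence.
\end{proof}

{\it Remark:} The theorem fails for disconnected groups. Let $p$ be prime, let $N\ge3$, and let $SO(N)^p\rtimes\zz/p\zz$ act on $(\cc^N)^{\otimes p}$. This representation is irreducible. On each non-identity component, its character is the trace of a product of $p$ independent random elements of $SO(N)$, and this product is Haar distributed. So $d_K(W)\le1/p+o(1)$ as $N\to\infty$.

\section{Defining representations} \label{defining}

\subsection{General theory}

Let $O^\pm(N)$ be the two components of $O(N)$, and let $F_N^\pm(z)=\ee e^{z\Tr g}$ for $g$ uniform on $O^\pm(N)$. These averages are Toeplitz plus Hankel determinants \cite{J}, \cite{BR}. The identity of Basor and Ehrhardt \cite[Proposition 4.1]{BE}, applied to the symbol $e^{2z\cos\theta}$, gives for all complex $z$
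\begin{equation}\label{be}
F_N^\pm(z)=e^{z^2/2}\det(1\pm A),\qquad A=A_N(z)=\big(J_{N+i+j}\big)_{i,j\ge0}.
\end{equation}
Here $J_k=J_k(2z)=\sum_j(-1)^jz^{k+2j}/(j!(k+j)!)$ is a Bessel function. As in \cite{CJL}, Fredholm determinants handle moderate frequencies. For large frequencies we use a complex form of Johansson's change of variables \cite{J}.

\begin{lemma}\label{tail}
If $N$ is large, $|\re z|\le1$ and $|z|\ge N/20$, then $|F_N^\pm(z)|\le(1+|z|/N)^{-cN^2}$.
\end{lemma}

\begin{proof}
We may assume that $t=\operatorname{Im}z>0$; put $s=t/N\ge1/21$. Write $\Tr g=c_0+2\sum_{j\le r}u_j$, where $|c_0|\le1$ and $N/2-1\le r\le N/2$. The $u_j\in[-1,1]$ have density proportional to
\[ \prod_{i<j}(u_i-u_j)^2\prod_j(1-u_j)^{\pm1/2}(1+u_j)^{\pm1/2}, \]
with the signs depending on the case.

Move each contour to the arc $w(u)=(u+i\epsilon)/(1+i\epsilon u)$, where $0<\epsilon<1$. Then $|w|\le1$ and $\operatorname{Im}w\ge\epsilon(1-u^2)/2$. Moreover $w$ has Lipschitz constant $1+\epsilon^2$, and $1\le|1\pm w|/(1\pm u)\le\sqrt{1+\epsilon^2}$. Hence
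\[ |F_N^\pm(z)|\le e^{2r+1+2\epsilon^2r^2}\,\ee e^{-\epsilon t\Sigma},\qquad\Sigma=\sum_j(1-u_j^2). \]
If $\Sigma\le\delta r$, then at least $r/4$ of the $u_j$ lie within $2\delta$ of the same endpoint. The normalizing integral is at least $C^{-r^2}$, by Selberg's formula. So $\pp(\Sigma\le\delta r)\le(C\delta^{1/20})^{r^2}$.

Take $\delta=\delta_0(1+s)^{-1/2}$ with $\delta_0$ a small constant. Since $s(1+s)^{-1/2}\ge\log(1+s)$,
\[ \ee e^{-\epsilon t\Sigma}\le(1+s)^{-r^2/40}+(1+s)^{-\epsilon\delta_0Nr}. \]
The lemma follows on taking $\epsilon$ to be a sufficiently small multiple of $\delta_0$.
\end{proof}

\begin{lemma}\label{invert}
Let $W=W_N$ be bounded random variables, and put $D(z)=e^{-z^2/2}\,\ee e^{zW}$. Let $m\asymp N$ be integers, let $b=b_N$ be real with $e^{-CN\log N}\le|b|\le1$, and let $\kappa$ be a real constant. Suppose that on the lines $\re z=\pm1$:
\begin{enumerate}
\item[(a)] $D(z)-1=bz^me^{-\kappa z^2/m}(1+O(1/N))$ for $|z|^2\le4m$;
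\item[(b)] $|D(z)-1|\le CN^3|b|\,|z|^me^{C|z|^2/N}$ for $|z|\le N/10$;
\item[(c)] $|\ee e^{zW}|\le(1+|z|/N)^{-cN^2}$ for $|z|\ge N/10$.
\end{enumerate}
Then, as $N\to\infty$,
\[ d_K(W)\sim\frac{e^\kappa|b|(m/e)^{m/2}}{\sqrt{\pi m}},\qquad d_{TV}(W)\sim2\sqrt{m/\pi}\;d_K(W). \]
\end{lemma}

\begin{proof}
By (c), $W$ has a density $p$. Let $\varphi$ and $\varphi_\sigma$ be the centered normal densities with variances $1$ and $\sigma^2=1-2\kappa/m$, and put $\mu=(m/e)^{m/2}$. The function $\rho=p-\varphi-(-1)^mb\,\varphi_\sigma^{(m)}$ has Laplace transform
\[ e^{z^2/2}\big(D(z)-1-bz^me^{-\kappa z^2/m}\big). \]
On the two lines $|e^{z^2/2}|=e^{1-|z|^2/2}$, and
\[ |z|^me^{-|z|^2/2}\le\mu\,e^{-(|z|-\sqrt m)^2/2}. \]
By (a), the range $|z|^2\le4m$ contributes $O(|b|\mu/N)$ to the $L^2$ norm of the transform on either line. By (b) and (c), the remaining ranges contribute exponentially less. Plancherel's theorem gives $\|e^{\pm x}\rho\|_2\le C|b|\mu/N$, and therefore $\|\rho\|_1\le C|b|\mu/N$.

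Substituting $t=\pm(\sqrt m+u)$ in the Fourier integral for $\varphi^{(m)}$ gives
\[ \varphi^{(m)}(x)=\frac\mu\pi\re\Big(i^me^{i\sqrt mx}\int e^{iux}k_m(u)\,du\Big), \]
where $k_m(u)=(1+u/\sqrt m)_+^m\,e^{-u\sqrt m-u^2/2}$. By dominated convergence, $k_m\to e^{-u^2}$ in $L^1$ and in the Sobolev space $H^1$. So the inner integral tends to $\sqrt\pi e^{-x^2/4}$ uniformly and in $L^1$. Averaging over the oscillation gives
\[ \|\varphi^{(m)}\|_1\sim4\mu/\pi,\qquad\|\varphi^{(m)}\|_\infty\sim\mu/\sqrt\pi. \]
The second formula, with $m-1$ in place of $m$, gives $\|\varphi^{(m-1)}\|_\infty\sim\mu/\sqrt{\pi m}$.

Replacing $\varphi$ by $\varphi_\sigma$ multiplies both $\|\varphi^{(m)}\|_1$ and $\|\varphi^{(m-1)}\|_\infty$ by $\sigma^{-m}\to e^\kappa$. Up to errors of size $\|\rho\|_1$, we have $d_{TV}(W)=\frac12|b|\,\|\varphi_\sigma^{(m)}\|_1$ and $d_K(W)=|b|\,\|\varphi_\sigma^{(m-1)}\|_\infty$. The lemma follows.
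\end{proof}

In the examples, (c) comes from Lemma \ref{tail}. For (a) and (b), put $\alpha=|z|^Ne^{|z|^2/N}/N!$. The power series of $J_k$ shows that
\begin{equation}\label{bes1}
|J_{N+s}|\le\alpha\,(|z|/N)^s\qquad(s\ge0),
\end{equation}
and that for $|z|^2=O(N)$ and $N\le k\le N+4$,
\begin{equation}\label{bes2}
J_k=\frac{z^k}{k!}\,e^{-z^2/N}\,(1+O(1/N)).
\end{equation}
If $|z|\le N/10$, then by \eqref{bes1} the trace norm of $A$ is at most $2\alpha\le2e^{-N}$. So the $k$th term $\Tr\wedge^kA$ of the Fredholm series has modulus at most $(2\alpha)^k/k!$.

\subsection{Example: $SO(N)$ and $USp(2n)$}

\begin{theorem}\label{SO}
Let $W$ be the trace of a random element of $SO(N)$, or of $USp(2n)$ with $N=2n+2$. As $N\to\infty$,
\[ d_K(W)\sim\frac e{(2\pi^3N^3)^{1/4}\sqrt{N!}},\qquad d_{TV}(W)\sim2\sqrt{N/\pi}\;d_K(W). \]
\end{theorem}

\begin{proof}
The trace has the same law on $USp(2n)$ as on $O^-(2n+2)$. By \eqref{be} and \eqref{bes1}, for $|z|\le N/10$,
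\[ D(z)-1=\pm J_N+O(\alpha|z|^2/N^2+\alpha^2). \]
By \eqref{bes2}, Lemma \ref{invert} applies with $m=N$, $b=\pm1/N!$ and $\kappa=1$. Now use Stirling's formula.
\end{proof}

\subsection{Example: $O(N)$}

On the full orthogonal group the leading errors from the two components cancel, and the distance is roughly squared.

\begin{theorem}\label{O}
Let $W$ be the trace of a random element of $O(N)$. As $N\to\infty$,
\[ d_K(W)\sim\frac{e^4\,2^N}{\pi\,(N+3)!},\qquad d_{TV}(W)\sim2\sqrt{2N/\pi}\;d_K(W). \]
\end{theorem}

\begin{proof}
Averaging \eqref{be} over the two signs gives, for $|z|\le N/10$,
\[ D(z)-1=\sum_{0\le i<j}\big(J_{N+2i}J_{N+2j}-J_{N+i+j}^2\big)+O(\alpha^4). \]
Take $m=2N+2$, $b=-1/((N+1)!(N+2)!)$ and $\kappa=4$. The right side is $O(\alpha^2)$, which gives (b).

For (a), put $\Delta_k=J_k^2-J_{k-1}J_{k+1}$. The recurrence $J_{k-1}+J_{k+1}=kJ_k/z$ gives $\Delta_k-\Delta_{k+2}=(k+1)J_{k+1}^2/z^2$. By \eqref{bes1} and \eqref{bes2}, the term $(i,j)=(0,1)$ is therefore
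\[ -\Delta_{N+1}=-z^{-2}\sum_{s\ge0}(N+2+2s)J_{N+2+2s}^2=bz^me^{-2z^2/N}(1+O(1/N)). \]
By \eqref{bes2}, the term $(0,2)$ is $O(N^{-1}|z|^{2N+4}/(N+2)!^2)$. By \eqref{bes1}, the remaining terms sum to $O(\alpha^2|z|^6/N^6)$. For $1\le|z|^2\le4m$, these two errors and $\alpha^4$ are all $O(|b||z|^m/N)$. So (a) holds, and the result follows from Lemma \ref{invert} and Stirling's formula.
\end{proof}

\subsection{Example: $U(n)$}

The next result is the counterpart, for the real variable studied in \cite{F}, of Irfan's theorem \cite{I} on the complex trace.

\begin{theorem}\label{U}
Let $W=\sqrt2\re\Tr g$ with $g$ random in $U(n)$. As $n\to\infty$,
\[ d_K(W)\sim\frac{e^2}{2\pi\,(n+2)!},\qquad d_{TV}(W)\sim2\sqrt{2n/\pi}\;d_K(W). \]
\end{theorem}

\begin{proof}
Put $N=n+1$. By \cite{BR}, $\ee e^{zW}=F_N^+(z/\sqrt2)F_N^-(z/\sqrt2)$, so (c) holds. With $A$, $J_k$ and $\alpha$ evaluated at $z/\sqrt2$ in place of $z$,
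\[ D(z)-1=\det(1-A^2)-1=-\sum_{s\ge0}(s+1)J_{N+s}^2+O(\alpha^4). \]
By \eqref{bes1} and \eqref{bes2}, Lemma \ref{invert} applies with $m=2N$, $b=-2^{-N}/N!^2$ and $\kappa=2$. Stirling's formula gives the stated form.
\end{proof}

\end{document}
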